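\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hstar}{\HH^*}
\newcommand{\Nstar}{\N^*}
\newcommand{\cee}{\mathfrak{c}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\restr}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

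\begin{document}

\title{A perfectly normal non-remainder of $\HH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consistently, there is a hereditarily separable, perfectly normal continuum of
weight $\aleph_2=\cee$ that is not a continuous image of the \v{C}ech-Stone
remainder of the half line. We also show that all separable continua are such
images if and only if all continua of weight at most~$\cee$ are, and that this
can happen with $\cee$ arbitrarily large.
\end{abstract}

\subjclass[2020]{Primary: 54F15. Secondary: 03E35, 54A35, 54D15, 54D40, 54D65}
\keywords{perfectly normal continuum, separable continuum, continuous image,
$\Hstar$, split interval, forcing}

\maketitle

\section*{Introduction}

Three classical theorems provide continuous images of~$\Nstar$, the
\v{C}ech-Stone remainder of the natural numbers. A compact Hausdorff space is
such an image, an `$\Nstar$-image' for short, if it is separable, if its weight
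is at most~$\aleph_1$ (Parovi\v{c}enko~\cite{Par}), or if it is perfectly
normal (Przymusi\'nski~\cite{Prz}). Among continua the part of~$\Nstar$ is
played by~$\Hstar$, the remainder of $\HH=[0,\infty)$, and one wants to know
which of these theorems survive the change.

The second one does. Dow and Hart~\cite{DH01} proved that continua of weight at
most~$\aleph_1$ are $\Hstar$-images; the metrizable case is due to Aarts and
van Emde Boas~\cite{AE}. The first one does not: in~\cite{DH08} Dow and Hart
used the Open Colouring Axiom ($\OCA$) to show that the \v{C}ech-Stone
compactification of a certain planar set is a separable continuum that is not
an $\Hstar$-image. In~\cite{DH15} they adapted an example of Bell~\cite{Bell}
and obtained, consistently, a first-countable continuum that is not an
$\Hstar$-image. That continuum is not an $\Nstar$-image either, so it is neither
separable nor perfectly normal. Maps between remainders have since been analysed
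in general, under $\OCA$ and Martin's Axiom ($\MA$), by Vignati and
Yilmaz~\cite{VY}. Whether Przymusi\'nski's theorem survives was asked
in~\cite[Question~7.1]{DH01} and again in~\cite[Question~4.1]{DH08}; to our
knowledge this has remained open.

Our main result, Theorem~\ref{thm.main}, gives a consistent negative answer:
\emph{it is consistent that $\cee=\aleph_2$ and that there is a hereditarily
separable, perfectly normal continuum that is not an $\Hstar$-image}. Perfectly
normal compact spaces are first-countable, so this one example improves on those
of both \cite{DH08} and~\cite{DH15}. Its weight is~$\aleph_2$, which is the
least possible.

The example is obtained by forcing. For continua that are merely separable we
identify the exact hypothesis that is needed in place of~$\OCA$: there is a
separable continuum that is not an $\Hstar$-image as soon as there is any
continuum of weight at most~$\cee$ that is not one (Corollary~\ref{cor.sep}).
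The failure of the Continuum Hypothesis ($\CH$) is not enough for either
conclusion, because all continua of weight at most~$\cee$ can be $\Hstar$-images
while $\cee$ is large (Theorem~\ref{thm.all}). This answers the first part
of~\cite[Question~7.2]{DH01} and shows that the question on perfectly normal
continua is independent of $\ZFC+\cee=\aleph_2$.

Section~\ref{sec.prelim} collects some preliminaries. In
Section~\ref{sec.space} we build a continuum from a system of parameters and
study the maps from~$\Hstar$ onto it, and in Section~\ref{sec.forcing} we add the
parameters generically. Section~\ref{sec.sep} deals with separable continua, and
Section~\ref{sec.remarks} has comments and questions.

\section{Preliminaries}\label{sec.prelim}

All spaces are Hausdorff and $\II=[0,1]$. For distinct $z,z'\in2^\omega$ we write
$\Delta(z,z')$ for the first place where they differ. If $E$ is the union of a
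discrete sequence $\langle E_n:n\in\omega\rangle$ of continua then the fibres
$E_u$ ($u\in\beta\omega$) of the natural map $\beta E\to\beta\omega$ are
continua, see~\cite[Corollary~2.2]{Hart}.

\subsection*{Liftings}

Let $\Psi:\Hstar\to K$ be a continuous surjection and let $f:K\to\R$ be
continuous. A \emph{lifting} of~$f$ is a bounded continuous function
$\tilde f:\HH\to\R$ whose \v{C}ech-Stone extension agrees with $f\circ\Psi$
on~$\Hstar$. Liftings exist by Tietze's theorem and may be changed by any
continuous function that tends to~$0$. Hence we can, and always will, take them
\emph{polygonal}: over each interval $[0,n]$ the graph consists of finitely many
segments with rational end points.

\begin{lemma}\label{lem.lift}
Let $f=\langle f_1,\dots,f_n\rangle:K\to\R^n$ be continuous and let
$\tilde f=\langle\tilde f_1,\dots,\tilde f_n\rangle$. If $F$ is closed and
disjoint from~$f[K]$ then $\{t:\tilde f(t)\in F\}$ is bounded. If $O$ is open and
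meets~$f[K]$ then $\{t:\tilde f(t)\in O\}$ is unbounded.
\end{lemma}

\begin{proof}
The set of accumulation points of $\tilde f(t)$ as $t\to\infty$ is
$\beta\tilde f[\Hstar]=f[K]$.
\end{proof}

\subsection*{Split intervals}

For $L\subseteq(0,1)$ let $\A_L$ be the compact ordered space obtained from~$\II$
by replacing each $p\in L$ by two neighbours $p^-<p^+$. We write $x\mapsto\bar x$
for the natural map onto~$\II$. The continuous function $\sgn_p$ has the
value~$-1$ on $[0,p^-]$ and the value~$1$ on $[p^+,1]$. A continuous function
$\A_L\to\{0,1\}$ that does not separate any pair $p^-,p^+$ factors through~$\II$
and so is constant.

A space fails to be hereditarily Lindel\"of if and only if it has points
$y_\alpha$ with neighbourhoods $U_\alpha$ ($\alpha<\omega_1$) such that
$y_\beta\notin U_\alpha$ whenever $\alpha<\beta$. Replacing `$\alpha<\beta$' by
`$\alpha>\beta$' gives the corresponding criterion for hereditary separability.
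Both properties are preserved by continuous images, finite sums and products
with~$\II$. A compact space is perfectly normal if and only if it is hereditarily
Lindel\"of.

\subsection*{Crossings}

Let $J=[t_0,t_1]$ and let $\eta:J\to\R$ be continuous. A \emph{crossing} is a
closed subinterval of~$J$ on which $\frac14\le\eta\le\frac34$ and at whose end
points $\eta$ has the values $\frac14$ and~$\frac34$, in either order. Put
$J^0=\{t:\eta(t)\ge\frac14\}$ and $J^1=\{t:\eta(t)\le\frac34\}$. A continuous
function $u:J\to\R$ is of \emph{type~$i$} if it has no zeros in~$J^i$, if
$u(t_0)<0$ in case $t_0\in J^i$, and if $u(t_1)>0$ in case $t_1\in J^i$. A
function of either type has constant sign on every crossing.

\begin{lemma}\label{lem.cross}
Let $u_1$ and $u_{-1}$ be of type~$0$ and let $u'_1$ and $u'_{-1}$ be of
type~$1$. Then there are $c,d\in\{-1,1\}$ and a crossing on which $u_c$ has
sign~$cd$ and $u'_d$ has sign~$-cd$.
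\end{lemma}

\begin{proof}
The sets
\begin{align*}
B^-&=\{t_0\}\cup\{t:\eta(t)\ge\tfrac34,\ u_1(t)<0\}
            \cup\{t:\eta(t)\le\tfrac14,\ u'_1(t)<0\},\\
B^+&=\{t_1\}\cup\{t:\eta(t)\ge\tfrac34,\ u_1(t)>0\}
            \cup\{t:\eta(t)\le\tfrac14,\ u'_1(t)>0\}
\end{align*}
are closed and disjoint. Take $t^-\in B^-$ and $t^+\in B^+$ at minimal distance
and let $C$ be the interval between them. Its interior misses $B^-\cup B^+$, so
$\frac14\le\eta\le\frac34$ on~$C$ and all four functions have constant sign
there. One of $u_1$ and~$u'_1$ is negative at~$t^-$ and one is positive at~$t^+$,
hence their signs on~$C$ are opposite. This rules out $t^-=t_0$ and $t^+=t_1$.
It is also impossible that $\eta(t^-)=\eta(t^+)$, as then $u_1$ or~$u'_1$ would
change sign. So $C$ is a crossing.

Let $\varepsilon_c$ and $\varepsilon'_d$ be the signs of $u_c$ and $u'_d$ on~$C$.
If no pair $\langle c,d\rangle$ were as required then we would have
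$\varepsilon_1\le\varepsilon'_1\le\varepsilon_{-1}\le\varepsilon'_{-1}
\le\varepsilon_1$, whereas $\varepsilon_1\ne\varepsilon'_1$.
\end{proof}

\section{The non-image}\label{sec.space}

Our continuum has a horizontal coordinate~$r$ and a vertical coordinate~$h$, and
both are split. A horizontal split can be passed only at the bottom or only at
the top. A half line that follows the continuum must therefore make a vertical
crossing between passing a split of the first kind and one of the second kind.
The vertical splits let such a crossing detect the order of the two horizontal
ones. For generic parameters the liftings will be unable to anticipate that order.

In this section we assume $\cee\ge\aleph_2$. We fix distinct points
$z_v\in2^\omega$ ($v\in\omega_2$) and a set $S\subseteq(\frac14,\frac34)$ of
cardinality~$\aleph_2$. We put $V_0=\omega_1$ and
$V_1=\omega_2\setminus\omega_1$; the letters $a$ and~$b$ will denote elements of
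$V_0$ and~$V_1$ respectively. Let $G$ be the group $\Z_3\times\Z_3$, where
$\Z_3=\{-1,0,1\}$.

\subsection*{The parameters}

Let $W=2^\omega\times2^\omega$, with points $w=\langle w_0,w_1\rangle$. A
\emph{cell of level~$k$} is a subset of~$W$ obtained by prescribing
$w_0\restr(k+1)$ and $w_1\restr(k+1)$. For $v\in V_i$ the sets
$$
R_{v,k}=\{w:w_i\ne z_v\text{ and }\Delta(w_i,z_v)=k\}\qquad(k\in\omega)
$$
form a clopen partition of $\{w:w_i\ne z_v\}$. Note that $R_{a,k}\cap R_{b,k}$ is
a single cell of level~$k$.

A \emph{system} assigns to each $\langle v,k\rangle\in\omega_2\times\omega$ an
\emph{entry} $\langle g_{v,k},c_{v,k},\sigma_{v,k},p_{v,k}\rangle$, where
$g_{v,k}\in G$ is the \emph{mask}, $c_{v,k}\in\{-1,0,1\}$, $\sigma_{v,k}$ is a
cell of level~$k$ contained in~$R_{v,k}$, and the $p_{v,k}$ are distinct points of
$[\frac14,\frac34]$. The entry is \emph{blank} if $c_{v,k}=0$. We say that $a$
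and~$b$ \emph{agree at level~$k$} if
\begin{itemize}
\item[(A1)] $c_{a,k}=0$ or $\sigma_{a,k}$ is disjoint from $\{w:w_1=z_b\}$;
\item[(A2)] $c_{b,k}=0$ or $\sigma_{b,k}$ is disjoint from $\{w:w_0=z_a\}$; and
\item[(A3)] if neither entry is blank and $\sigma_{a,k}=\sigma_{b,k}$ then
  $c_{a,k}c_{b,k}(p_{a,k}-p_{b,k})>0$.
\end{itemize}
For the rest of this section we fix a system.

\subsection*{The example}

Let $L$ be the set of all $p_{v,k}$ and put $\Pi=W\times\A_L$. For $w\in R_{v,k}$
and $x\in\A_L$ we define elements of~$G$ by
$$
f_v(w,x)=
\begin{cases}
\langle c_{v,k},\sgn_{p_{v,k}}(x)\rangle
   &\text{if $c_{v,k}\ne0$ and $w\in\sigma_{v,k}$,}\\
0  &\text{otherwise,}
\end{cases}
$$
and by $f^0_v(w,x)=g_{v,k}$ and $f^1_v(w,x)=g_{v,k}+f_v(w,x)$. These functions are
locally constant on their open domain. Therefore, for $i,j\in\{0,1\}$, the set
$$
Y_{i,j}=\bigl\{\langle w,x,\varphi\rangle\in\Pi\times G^{V_i}:
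  \varphi(v)=f^j_v(w,x)\text{ for all $v\in V_i$ with $w_i\ne z_v$}\bigr\}
$$
is compact, and it projects onto~$\Pi$. Let $Y$ be the topological sum of these
four spaces and let $\pi:Y\to\Pi$ be the projection. For $v\in V_i$, $g\in G$ and
a cell~$N$ we have the following clopen subsets of~$Y$:
\begin{align*}
D_{v,g}&=\{\langle w,x,\varphi\rangle\in Y_{i,0}:\varphi(v)\ne0\}\cup
         \{\langle w,x,\varphi\rangle\in Y_{i,1}:\varphi(v)\ne g\},\\
D_N&=\pi^{-1}[(W\setminus N)\times\A_L].
\end{align*}
Let $\mathcal D$ be the family of all clopen subsets~$D$ of~$Y$ with $\pi[D]=\Pi$.

\begin{lemma}\label{lem.door}
Assume that $a$ and~$b$ agree at all levels above~$m$, and let $N$ be the cell of
level~$m$ that contains $\langle z_a,z_b\rangle$. Then for all $c,d\in\{-1,1\}$
the set $D=D_{a,\langle c,cd\rangle}\cup D_{b,\langle d,-cd\rangle}\cup D_N$
belongs to~$\mathcal D$.
\end{lemma}

\begin{proof}
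Suppose $\langle w,x\rangle\notin\pi[D]$. Then $w\in N$. Also $w_0\ne z_a$, for
otherwise $Y_{0,0}$ would have a point over $\langle w,x\rangle$ with
$\varphi(a)\ne0$; likewise $w_1\ne z_b$. So $w\in R_{a,k}\cap R_{b,l}$ for some
$k,l>m$. Since $f_v=f_v^1-f_v^0$ we find $f_a(w,x)=\langle c,cd\rangle$ and
$f_b(w,x)=\langle d,-cd\rangle$. In particular $c_{a,k}=c$, $c_{b,l}=d$ and
$w\in\sigma_{a,k}\cap\sigma_{b,l}$.

If $k<l$ then $\langle w_0,z_b\rangle\in\sigma_{a,k}$, contrary to~(A1), and
$l<k$ is excluded by~(A2). Thus $k=l$ and the two cells coincide. But
$\sgn_{p_{a,k}}(x)=cd$ and $\sgn_{p_{b,k}}(x)=-cd$ imply
$cd(p_{a,k}-p_{b,k})<0$, contrary to~(A3).
\end{proof}

The weight of~$Y$ is at most~$\aleph_2$, so we can choose an injection
$D\mapsto s_D$ from~$\mathcal D$ into~$S$. Let $Z=Y\times\II\times\A_S$. We denote
a point of~$Z$ by $\langle y,\tau,\xi\rangle$, we write
$\pi(y)=\langle w,x\rangle$, and we define these continuous functions on~$Z$:
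\begin{itemize}
\item $r=\bar x$ and $h=\bar\xi$;
\item for each cell~$\sigma$, the function $\lambda_\sigma$ that is $1$ if
  $w\in\sigma$ and $-1$ otherwise;
\item $u_{a,k}=h\cdot\sgn_{p_{a,k}}(x)$ and
  $u_{b,k}=(1-h)\cdot\sgn_{p_{b,k}}(x)$;
\item $e_D=\tau\cdot\chi_D(y)$, for each clopen subset~$D$ of~$Y$;
\item $\mu_D=(1-e_D)\cdot\sgn_{s_D}(\xi)$, for each $D\in\mathcal D$.
\end{itemize}
Take a continuous $\theta:\II\to\II$ that is $1$ on $[0,\frac78]$ and $0$ at~$1$.
Our space~$K$ is the image of~$Z$ under the diagonal map of~$r$ and the products
$\theta(r)\cdot f$, where $f$ runs through the other functions in the list. We
denote the coordinate functions of~$K$ by $r$, $h$, $\lambda_\sigma$, etcetera. On
the closed set $K_0$ where $r\le\frac78$ they are given by the formulas above.

\begin{lemma}\label{lem.conn}
The space $K$ is a continuum of weight at most~$\aleph_2$.
\end{lemma}

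\begin{proof}
Only connectivity needs proof. Let $\psi:Z\to\{0,1\}$ be continuous and constant
on the fibres of $Z\to K$. It does not depend on~$\tau$. At $\tau=0$ all our
functions depend on $w$, $x$ and~$\xi$ only, so $\psi$ is a continuous function
of these three variables.

Fix $\langle w,x\rangle$ and $s\in S$. Choose $y$ over $\langle w,x\rangle$, with
$y\in D$ in case $s=s_D$. Then $\langle y,1,s^-\rangle$ and
$\langle y,1,s^+\rangle$ have the same image in~$K$. Hence $\psi$ does not depend
on~$\xi$. Next let $p=p_{v,k}$ with $v\in V_i$. The points over
$\langle w,p^-\rangle$ and $\langle w,p^+\rangle$ with $\tau=0$ and $h=i$ all have
the same image, hence $\psi$ does not depend on~$x$. Finally, all points with
$r=1$ have the same image, so $\psi$ is constant.
\end{proof}

\subsection*{Properties of a potential surjection}

Suppose $\Hstar$ maps onto~$K$ and choose liftings of the coordinate functions.
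Crossings and types will refer to the function~$\tilde h$.

\begin{lemma}\label{lem.passage}
For every cell~$\sigma$ and every~$n$ there is an interval
$J(\sigma,n)=[t_0,t_1]$ in $[n,\infty)$, with rational end points, such that
$\tilde r(t_0)\le\frac18$ and $\tilde r(t_1)=\frac78$, and on which
$\tilde r\le\frac78$, $\tilde\lambda_\sigma\ge0$, and $\tilde e_{D_N}\le\frac12$
for all cells $N\supseteq\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.lift} there are arbitrarily large rational~$t_0$ with
$\tilde r(t_0)<\frac18$ and $\tilde\lambda_\sigma(t_0)>0$, and after each of them
there is a first~$t_1$ with $\tilde r(t_1)=\frac78$. This $t_1$ is rational. On
$K_0$ the function $\lambda_\sigma$ has no zeros, and $\lambda_\sigma\ge0$ implies
$e_{D_N}=0$ for each of the finitely many cells $N\supseteq\sigma$. So, by
Lemma~\ref{lem.lift} again, $[t_0,t_1]$ is as required if $t_0$ is large enough.
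\end{proof}

\begin{lemma}\label{lem.single}
Let $v\in V_i$ and let $k$ be such that $g_{v,k}=0$ and $c=c_{v,k}\ne0$. There is
a number $n(v,k)$ such that for all $n\ge n(v,k)$:
\begin{enumerate}
\item $\tilde u_{v,k}$ is of type~$i$ on $J(\sigma_{v,k},n)$; and
\item if $\tilde u_{v,k}$ has sign~$\varepsilon$ on a crossing in
  $J(\sigma_{v,k},n)$ then $\tilde e_{D_{v,\langle c,\varepsilon\rangle}}\le\frac12$
  on that crossing.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=u_{v,k}$ and $\sigma=\sigma_{v,k}$. Consider the points of~$K_0$ with
$h\ge\frac14$ if $i=0$, and those with $h\le\frac34$ if $i=1$. None of them
satisfies any of the following closed conditions, where $\varepsilon=\pm1$:
\begin{itemize}
\item $u=0$;
\item $r\le\frac18$ and $u\ge0$;
\item $r=\frac78$ and $u\le0$;
\item $\lambda_\sigma\ge0$, $\varepsilon u\ge0$ and
  $e_{D_{v,\langle c,\varepsilon\rangle}}\ge\frac12$.
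\end{itemize}
For the last one note that its first two clauses give $f^0_v(w,x)=0$ and
$f^1_v(w,x)=\langle c,\varepsilon\rangle$, so that
$y\notin D_{v,\langle c,\varepsilon\rangle}$. Now apply Lemma~\ref{lem.lift}.
\end{proof}

It is essential that $n(v,k)$ depends on a single index~$v$, and that the number
in the next lemma does not depend on~$k$.

\begin{lemma}\label{lem.pair}
Assume that $a$ and~$b$ agree at all levels above~$m$. There is a number
$n_m(a,b)$ with the following property. Let $k>m$ be such that
$g_{a,k}=g_{b,k}=0$ and $\sigma_{a,k}=\sigma_{b,k}=\sigma$, and such that
$c=c_{a,k}$ and $d=c_{b,k}$ are non-zero. If
$n\ge\max\{n_m(a,b),n(a,k),n(b,k)\}$ then $J(\sigma,n)$ contains no crossing on
which $\tilde u_{a,k}$ has sign~$cd$ and $\tilde u_{b,k}$ has sign~$-cd$.
\end{lemma}

\begin{proof}
For $c,d\in\{-1,1\}$ let $D=D_{a,\langle c,cd\rangle}\cup
D_{b,\langle d,-cd\rangle}\cup D_N$ be the member of~$\mathcal D$ from
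Lemma~\ref{lem.door}. Consider a point of~$K_0$ at which the three functions
$e_{D_{a,\langle c,cd\rangle}}$, $e_{D_{b,\langle d,-cd\rangle}}$ and $e_{D_N}$
are at most~$\frac12$. Their maximum is~$e_D$, so at that point $\mu_D$ is
non-zero, negative if $h=\frac14$, and positive if $h=\frac34$. By
Lemma~\ref{lem.lift} the liftings satisfy the same implications from some point
$n_m(a,b)$ on, for all four choices of $c$ and~$d$.

Now let $k$ and~$n$ be as in the statement. Then
$\sigma=R_{a,k}\cap R_{b,k}\subseteq N$. On a crossing of the kind described the
liftings of the three functions are at most~$\frac12$, by
Lemmas~\ref{lem.passage} and~\ref{lem.single}. So $\tilde\mu_D$ would change sign
on it without having a zero.
\end{proof}

\section{An application of forcing}\label{sec.forcing}

We work over a model of $\cee\ge\aleph_2$, in which we choose the points~$z_v$ and
the set~$S$.

\subsection*{A generic system}

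An \emph{approximate entry} is defined like an entry, but it has a non-degenerate
closed subinterval of $[\frac14,\frac34]$, with rational end points, in place of
the point~$p_{v,k}$. Agreement is defined as before, with (A3) required for all
choices of points in the two intervals.

A condition $\rho\in\PP$ consists of a finite set $\dom\rho\subseteq\omega_2$, a
natural number $\hgt\rho$, an approximate entry for each $\langle v,k\rangle$ with
$v\in\dom\rho$ and $k<\hgt\rho$, and a set~$F_\rho$ of pairs $\langle a,b\rangle$
with $a,b\in\dom\rho$. We let $\rho'\le\rho$ if
\begin{itemize}
\item $\dom\rho'\supseteq\dom\rho$, $\hgt\rho'\ge\hgt\rho$ and
  $F_{\rho'}\supseteq F_\rho$;
\item the entries of~$\rho$ are kept in~$\rho'$, except that their intervals may
  shrink; and
\item each pair in~$F_\rho$ agrees in~$\rho'$ at all levels~$k$ with
  $\hgt\rho\le k<\hgt\rho'$.
\end{itemize}
We can always extend a condition by adding an index with arbitrary entries, by
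adding a pair, by shrinking intervals, or by raising the height using blank
entries with arbitrary masks. So a generic filter determines a system, and $\rho$
forces that each pair in~$F_\rho$ agrees at all levels from $\hgt\rho$ on.

If two conditions have the same height and the same entries on the common part of
their domains then their union extends both. By the $\Delta$-system lemma $\PP$ is
ccc. As $|\PP|=\aleph_2\le\cee$ it does not change the value of~$\cee$. From now
on $K$ is the continuum built in the extension from the generic system.

\subsection*{Perfect normality}

\begin{lemma}\label{lem.HL}
The continuum $K$ is hereditarily Lindel\"of and hereditarily separable.
\end{lemma}

\begin{proof}
It suffices to prove this for each $Y_{i,j}\times\A_S$. Let $\nu$ be the map
$\langle w,x,\varphi,\xi\rangle\mapsto\langle w,\bar x,\bar\xi\rangle$ from this
space to $W\times\II^2$. To a point we associate at most three clopen sets that
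contain it:
\begin{itemize}
\item one of the form $\{\varphi(v)=g\}$, if $w_i=z_v$ with $v\in V_i$;
\item one of the form $\{\sgn_p(x)=\varepsilon\}$, if $\bar x=p\in L$;
\item one of the form $\{\sgn_s(\xi)=\varepsilon'\}$, if $\bar\xi=s\in S$.
\end{itemize}
The point is determined by these sets and its image under~$\nu$. By compactness it
has a local base whose members are intersections of these sets with a set
$\nu^{-1}[B]$, where $B$ comes from a fixed countable base of $W\times\II^2$.

Let $\prec$ be $<$ or~$>$. Suppose some condition forces that $U_\alpha$ is such a
neighbourhood of~$y_\alpha$, for $\alpha<\omega_1$, and that
$y_\beta\notin U_\alpha$ whenever $\alpha\prec\beta$. Choose extensions
$\rho_\alpha$ that decide the description of~$U_\alpha$: the set~$B$, which of the
three clopen sets occur, and their parameters. Here $p$ is described as
$p_{v',k}$. We may assume $v,v'\in\dom\rho_\alpha$ and $k<\hgt\rho_\alpha$. We
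treat the case where all three sets occur; otherwise omit the corresponding steps.
After passing to an uncountable set of indices we have:
\begin{itemize}
\item $B$, $g$, $k$, $\varepsilon$ and $\varepsilon'$ do not depend on~$\alpha$;
\item each of $v_\alpha$, $v'_\alpha$ and $s_\alpha$ is a constant or an injective
  function of~$\alpha$;
\item the $\rho_\alpha$ have the same height~$n$, and any two have the same
  entries on the common part of their domains;
\item neither $z_{v_\alpha}\restr n$ nor the interval of $\rho_\alpha$ at
  $\langle v'_\alpha,k\rangle$ depends on~$\alpha$.
\end{itemize}
There are no strictly monotone $\omega_1$-sequences of reals, so we can find
$\alpha\prec\beta$ with $\varepsilon'(s_\beta-s_\alpha)\ge0$. Take the union of
$\rho_\alpha$ and~$\rho_\beta$. If $v'_\alpha\ne v'_\beta$ then shrink two
intervals so as to force $\varepsilon(p_{v'_\beta,k}-p_{v'_\alpha,k})>0$. If
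$v_\alpha\ne v_\beta$ then $l=\Delta(z_{v_\alpha},z_{v_\beta})\ge n$; raise the
height to $l+1$ using blank entries, with mask~$g$ at
$\langle v_\alpha,l\rangle$. This makes $f^j_{v_\alpha}$ constant, with value~$g$,
over $R_{v_\alpha,l}$, and that set contains the $W$-coordinate of~$y_\beta$.

The resulting condition forces $y_\beta$ into $\nu^{-1}[B]$ and into all three
clopen sets associated to~$y_\alpha$; if a parameter is constant then the set in
question is associated to~$y_\beta$ as well. So it forces $y_\beta\in U_\alpha$, a
contradiction.
\end{proof}

\subsection*{No map from $\Hstar$ onto $K$}

\begin{lemma}\label{lem.nomap}
The continuum $K$ is not an $\Hstar$-image.
\end{lemma}

\begin{proof}
Suppose $\rho^*$ forces that it is. Fix names for the liftings, the intervals
$J(\sigma,n)$ and the numbers from Lemmas~\ref{lem.single} and~\ref{lem.pair},
where these numbers are~$0$ if the lemma does not apply. The \emph{data of~$v$}
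are the numbers $n(v,k)$ and the functions $\tilde u_{v,k}\restr[0,n]$, for
$k,n\in\omega$. The \emph{common data} are the intervals $J(\sigma,n)$ and the
functions $\tilde h\restr[0,n]$. Each datum is coded by finitely many rational
numbers, and we may arrange that every condition forces this.

For each datum and each~$k$ choose a maximal antichain in~$\PP$ of conditions of
height more than~$k$ that decide it. Let $E_v$ be the union of the domains of the
conditions in the antichains for the data of~$v$ and for the common data. This set
is countable. We can therefore choose first
$b\in V_1\setminus\bigcup_{v\in V_0}E_v$ and then $a\in V_0\setminus E_b$.

Take $\rho_0\le\rho^*$ with $\langle a,b\rangle\in F_{\rho_0}$, let
$m=\hgt\rho_0$, and take $\rho_1\le\rho_0$ that decides $n_m(a,b)$. Fix
$k>\hgt\rho_1$ so large that the sequences $z_v\restr k$, for $v\in\dom\rho_1$,
are distinct. Put $\sigma=R_{a,k}\cap R_{b,k}$ and let $\rho_2$ be obtained
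from~$\rho_1$ by raising the height to $k+1$ using blank entries.

If $\rho$ has height more than~$k$ and $a,b\in\dom\rho$ then, for
$c,d\in\{-1,1\}$, we let $\rho[c,d,I_a,I_b]$ be the condition obtained by replacing
the entries at $\langle a,k\rangle$ and $\langle b,k\rangle$ by
$\langle0,c,\sigma,I_a\rangle$ and $\langle0,d,\sigma,I_b\rangle$. We consider
pairs $\langle\rho,I\rangle$ of such a condition and an interval. We say that
$\langle\rho',I'\rangle$ \emph{refines} $\langle\rho,I\rangle$ if
$\rho'[c,d,I',I']\le\rho[c,d,I,I]$. This does not depend on $c$ and~$d$, because
the order asks for agreement only at levels from $\hgt\rho$ on.

A pair $\langle\rho,I\rangle$ \emph{settles} a datum of~$a$ \emph{for~$c$} if the
conditions $\rho[c,d,I_a,I_b]$, with $d=\pm1$ and $I_a,I_b\subseteq I$, all force
the datum to have one and the same value. Settling a datum of~$b$ for~$d$ is
defined symmetrically. For a common datum we let both $c$ and~$d$ vary. What is
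settled by a pair is settled by its refinements.

\begin{claim}
Every pair has a refinement that settles a given datum, for a given sign.
\end{claim}

To see this for a datum of~$a$ and a sign~$c$, take $\rho'\le\rho[c,1,I,I]$ that
extends a member~$\delta$ of the antichain chosen for this datum and~$k$. Let $I'$
be the interval of~$\rho'$ at $\langle a,k\rangle$. Then $\langle\rho',I'\rangle$
refines $\langle\rho,I\rangle$. Since $b\notin\dom\delta$ and $\hgt\delta>k$, the
relation $\rho'\le\delta$ does not involve the entry at $\langle b,k\rangle$, and
it persists when the interval at $\langle a,k\rangle$ shrinks. So
$\rho'[c,d,I_a,I_b]\le\delta$ for $d=\pm1$ and all $I_a,I_b\subseteq I'$. The
argument for~$b$ is symmetric, and for a common datum neither $a$ nor~$b$ is in
$\dom\delta$. This proves the claim.

Starting from $\langle\rho_2,[\frac14,\frac34]\rangle$ we apply the claim finitely
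often. First we settle $n(a,k)$ and $n(b,k)$, each for both signs, and we take an
$n$ that exceeds the four values and $n_m(a,b)$. Next we settle $J(\sigma,n)$,
with value~$J$ say, and $\tilde h\restr J$, with value~$\eta$. Finally we settle
$\tilde u_{a,k}\restr J$ for $c=\pm1$, with values~$u_c$, and
$\tilde u_{b,k}\restr J$ for $d=\pm1$, with values~$u'_d$. Let
$\langle\rho,I\rangle$ be the resulting pair.

Given $c$ and~$d$, choose $I_a,I_b\subseteq I$ such that $cd(p-p')>0$ whenever
$p\in I_a$ and $p'\in I_b$. Then
$$
\rho[c,d,I_a,I_b]\le\rho_2[c,d,I_a,I_b]\le\rho_1 .
$$
For the second inequality we must check that the pairs in~$F_{\rho_1}$ agree at
level~$k$. By the choice of~$k$ the cell~$\sigma$ is disjoint from
$\{w:w_i=z_v\}$ whenever $v\in V_i\cap\dom\rho_1$, which gives (A1) and~(A2). Only
$a$ and~$b$ have non-blank entries at level~$k$, and for them (A3) holds by the
choice of $I_a$ and~$I_b$.

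So $\rho[c,d,I_a,I_b]$ forces that Lemmas~\ref{lem.single} and~\ref{lem.pair}
apply to $a$, $b$, $m$, $k$ and~$n$. It follows that, with respect to~$\eta$, the
function $u_c$ is of type~$0$, the function $u'_d$ is of type~$1$, and there is no
crossing on which $u_c$ has sign~$cd$ and $u'_d$ has sign~$-cd$. These are
universal statements about polygonal functions from the ground model, so they are
true there. They hold for all four choices of $c$ and~$d$, and this contradicts
Lemma~\ref{lem.cross}.
\end{proof}

Lemmas~\ref{lem.conn}, \ref{lem.HL} and~\ref{lem.nomap} give our main result. The
weight of~$K$ cannot be less than~$\aleph_2$, by~\cite{DH01}.

\begin{theorem}\label{thm.main}
Assume $\cee\ge\aleph_2$. There is a ccc forcing extension, with the same value
of~$\cee$, in which there is a hereditarily separable, perfectly normal continuum
of weight~$\aleph_2$ that is not a continuous image of\/~$\Hstar$.\qed
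\end{theorem}

\section{Separable continua}\label{sec.sep}

\subsection*{The exact hypothesis}

Let $\M=\omega\times\II$ and let $\II_u$ ($u\in\beta\omega$) be the fibres of the
natural map $\beta\M\to\beta\omega$. A sequence $\langle t_n\rangle$ in~$\II$
determines a point $t_u\in\II_u$, the $u$-limit of the points
$\langle n,t_n\rangle$. The idea of mapping the continua~$\II_u$ onto other
continua is taken from~\cite{DH01}.

\begin{theorem}\label{thm.sep}
For every continuum~$X$ of weight at most~$\cee$ there is a separable
continuum~$X'$ such that if $X'$ is an $\Hstar$-image then so is~$X$.
\end{theorem}

\begin{proof}
Embed $X$ in~$\II^\cee$ and fix a point $o\in X$ and a countable dense subset~$Q$
of~$\II^\cee$. For each finite sequence in~$Q$ take a loop $\II\to\II^\cee$ that
has the value~$o$ outside $(\frac13,\frac23)$ and that runs through the sequence
along straight segments. Enumerate these loops as
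$\langle\gamma_n:n\in\omega\rangle$. Let $\mathcal U$ be a finite cover of~$X$ by
convex open sets that all meet~$X$. Because $X$ is connected some $\gamma_n$ stays
inside $\bigcup\mathcal U$ and meets every member of~$\mathcal U$. Hence there is
$u\in\beta\omega$ along which the sets $\gamma_n[\II]$ converge to~$X$ in the
Vietoris topology.

Let $\Gamma:\beta\M\to\II^\cee$ and $\eta:\beta\M\to\II$ extend
$\langle n,t\rangle\mapsto\gamma_n(t)$ and $\langle n,t\rangle\mapsto t$. Then
$\Gamma[\II_u]\subseteq X$, and the points $\Gamma(t_u)$, with $\langle t_n\rangle$
a sequence in $[\frac13,\frac23]$, are dense in~$X$. We obtain $X'$ from $\beta\M$
by collapsing the closure of $\omega\times\{0\}$ to a point and attaching the arc
$[1,2]$, with $1$ identified with~$1_u$. This is a separable continuum. We extend
$\Gamma$ to the arc by the constant~$o$, and $\eta$ by the identity.

Let $C\subseteq X'$ be a continuum with $\eta[C]=[\frac14,\frac32]$; we claim that
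$\Gamma[C]=X$. The natural map to $\beta\omega$, extended by the constant~$u$ on
the arc, is continuous on~$C$ and hence constant. So $C\subseteq\II_u\cup[1,2]$. If
$\langle t_n\rangle$ is a sequence in $[\frac13,\frac23]$ then the closures of
$\{\langle n,t\rangle:t\le t_n\}$ and $\{\langle n,t\rangle:t\ge t_n\}$
cover~$\II_u$, and $t_u$ is their only common point there. So $t_u$ separates the
points with $\eta=\frac14$ from the arc, and therefore $t_u\in C$. The claim
follows.

Now let $\Psi:\Hstar\to X'$ be a continuous surjection. By Lemma~\ref{lem.lift}
there is a discrete sequence of intervals~$E_n$ in~$\HH$ on which
$\frac14\le\tilde\eta\le\frac32$ and at whose end points $\tilde\eta$ has the
values $\frac14$ and~$\frac32$. Let $E$ be their union and let $E'$ be the closure
of its complement. The claim applies to $\Psi[E_x]$ for every $x\in\omega^*$, so
$\Gamma\circ\Psi$ maps $E^*$ onto~$X$. On $E^*\cap(E')^*=(E\cap E')^*$ the function
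$\eta\circ\Psi$ takes the values $\frac14$ and~$\frac32$ only, so there
$\Gamma\circ\Psi$ has the value~$o$. Extending by the constant~$o$ on $(E')^*$
gives a continuous map from $\Hstar$ onto~$X$.
\end{proof}

Separable compact spaces are $\Nstar$-images, and $\Nstar$-images have weight at
most~$\cee$. Thus we obtain the following.

\begin{corollary}\label{cor.sep}
The following are equivalent.
\begin{enumerate}
\item Every separable continuum is an $\Hstar$-image.
\item Every continuum that is an $\Nstar$-image is an $\Hstar$-image.
\item Every continuum of weight at most~$\cee$ is an $\Hstar$-image.\qed
\end{enumerate}
\end{corollary}

For instance, (3) fails in the Cohen model, where the long segment of
length~$\omega_2$ is not an $\Hstar$-image~\cite{DH01}. So that model also contains
a separable continuum that is not an $\Hstar$-image.

\subsection*{The failure of $\CH$ is not enough}

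The next result is a counterpart to theorems of Laver~\cite{Laver} on linear
orders and of Baumgartner, Frankiewicz and Zbierski~\cite{BFZ} on Boolean algebras.
The proof adapts Laver's method, with first-order types in place of cuts.

\begin{theorem}\label{thm.all}
Let $\kappa$ be uncountable with $\kappa^{<\kappa}=\kappa$. There is a ccc forcing
extension in which $\cee=\kappa$ and every continuum of weight at most~$\cee$ is an
$\Hstar$-image.
\end{theorem}

\begin{proof}
Let $\HF$ be the structure of hereditarily finite sets. We call a set of formulas
\emph{consistent} if each finite subset is satisfiable in~$\HF$. A finite support
iteration $\langle\PP_\alpha,\dot\Q_\alpha:\alpha<\kappa\rangle$ will add sequences
$x_\alpha:\omega\to\HF$. We also use the $x_\alpha$ as variables, and a formula
\emph{holds at~$n$} if it is true in~$\HF$ when each $x_\alpha$ is interpreted as
$x_\alpha(n)$. Let $T_\alpha$ be the set of formulas in the variables $x_\beta$
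($\beta<\alpha$) that hold at all but finitely many~$n$. It is consistent, and we
keep it complete.

At stage~$\alpha$ we are given a complete consistent set
$\Sigma_\alpha\supseteq T_\alpha$ of formulas in the variables $x_\beta$
($\beta\le\alpha$). A condition in $\Q_\alpha$ is a pair $\langle s,\Phi\rangle$,
where $s\in\HF^{<\omega}$ and $\Phi$ is a finite subset of~$\Sigma_\alpha$ such
that $\exists x_\alpha\bigwedge\Phi$ holds at all $n\ge|s|$. We let
$\langle s',\Phi'\rangle\le\langle s,\Phi\rangle$ if $s'\supseteq s$,
$\Phi'\supseteq\Phi$, and $\bigwedge\Phi$ holds at~$n$, with $s'(n)$
for~$x_\alpha$, whenever $|s|\le n<|s'|$. Since $T_\alpha$ is complete it contains
$\exists x_\alpha\bigwedge\Phi$ for every finite $\Phi\subseteq\Sigma_\alpha$. So
any member of~$\Sigma_\alpha$ can be added to any condition after lengthening~$s$.
Therefore the generic sequence~$x_\alpha$ gives $T_{\alpha+1}=\Sigma_\alpha$.

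We regard conditions in~$\PP_\alpha$ as finite partial functions. Call $p$
\emph{uniform of height~$n$} if each $p(\beta)$ is a ground model pair
$\langle s_\beta,\Phi_\beta\rangle$ with $|s_\beta|=n$, and all variables
in~$\Phi_\beta$ have their indices in $\dom p$. Any index can be added to the
domain of such a condition, with an arbitrary~$s$ of length~$n$ and
$\Phi=\emptyset$. We prove by induction on~$\alpha$:
\begin{enumerate}
\item every condition has uniform extensions of arbitrarily large height;
\item if $p$ is uniform of height~$n$ and forces $\psi\in T_\alpha$ then it has a
  uniform extension of height~$n$ that forces $\psi$ to hold at all $m\ge n$;
\item two uniform conditions of height~$n$ with the same $s_\beta$ for all~$\beta$
  in both domains have a common uniform extension of height~$n$.
\end{enumerate}
Stage~$0$ and the limit stages are immediate. Let $\alpha=\beta+1$; we may assume
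that $\beta$ is in the domains involved.

For~(1), extend $p\restr\beta$ to a condition that decides
$p(\beta)=\langle s,\Phi\rangle$ and whose domain contains the indices below~$\beta$
that occur in~$\Phi$. Extend further to a uniform condition of large height
$n\ge|s|$. This determines the relevant values $x_\gamma(m)$ for $m<n$, so $s$ can
be lengthened to length~$n$ while respecting~$\Phi$.

For~(2), note that $p\restr\beta$ forces $\psi\in\Sigma_\beta$, because
$T_\alpha=\Sigma_\beta$ is determined at stage~$\beta$. Put
$\Phi=\Phi_\beta\cup\{\psi\}$. Then $p\restr\beta$ forces that
$\exists x_\beta\bigwedge\Phi$ is in~$T_\beta$. Apply (2) at stage~$\beta$ to this
formula, add the missing indices to the domain, and append
$\langle s_\beta,\Phi\rangle$.

For~(3), take a common uniform extension of the restrictions to~$\beta$ and let
$\Phi$ be the union of the two sets of formulas at~$\beta$. The extension forces
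$\Phi\subseteq\Sigma_\beta$, so we can again apply (2) to
$\exists x_\beta\bigwedge\Phi$ and append $\langle s_\beta,\Phi\rangle$.

By (1), (3) and the $\Delta$-system lemma $\PP_\kappa$ is ccc and has a dense subset
of size~$\kappa$; so it forces $\cee\le\kappa$. With the usual bookkeeping we choose
the $\Sigma_\alpha$ so that the following holds in the final model. Whenever
$\Sigma(y)$ is a set of fewer than $\kappa$ formulas, in one new variable and the
$x_\beta$, that is consistent with~$T_\kappa$, there is $\alpha$ with
$\Sigma(x_\alpha)\subseteq T_\kappa$. In particular there are $\kappa$ distinct
$x_\alpha$, and $\cee=\kappa$. It also follows that every consistent set~$\Theta$
of formulas in $\kappa$ many variables becomes a subset of~$T_\kappa$ after a
suitable substitution: extend $\Theta$ to a complete consistent set and substitute
for its variables one at a time.

Now let $X\subseteq\II^\kappa$ be a continuum and let $o\in X$. Let $\Theta$, in
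the variables $\ell$ and $y_\zeta$ ($\zeta<\kappa$), say that $\ell$ is a positive
integer and that each $y_\zeta$ is a function from $\{0,\dots,\ell\}$ to the
rationals in~$\II$. Furthermore, for each finite $F\subseteq\kappa$ and each finite
cover~$\mathcal U$ of the projection~$X_F$ by rational open boxes that all
meet~$X_F$, let it say the following about the points
$\langle y_\zeta(i):\zeta\in F\rangle$, $i\le\ell$:
\begin{itemize}
\item any two consecutive points lie in a common member of~$\mathcal U$;
\item each member of~$\mathcal U$ contains one of the points; and
\item the first and last points lie in all members that contain $o\restr F$.
\end{itemize}
The set $\Theta$ is consistent because each $X_F$ is connected. Realize it
in~$T_\kappa$. For each~$n$ this gives a finite sequence in~$\II^\kappa$; in each
variable there are only finitely many values of the wrong form, and we replace
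these arbitrarily. Concatenate these sequences and interpolate linearly to get a
continuous $f:\HH\to\II^\kappa$. For all $F$ and~$\mathcal U$ as above the
projection of~$f$ eventually stays in $\bigcup\mathcal U$ and keeps returning to
each member of~$\mathcal U$. So the compact sets $\beta f[\Hstar]$ and~$X$ have the
same finite projections, and hence they are equal.
\end{proof}

\section{Further remarks}\label{sec.remarks}

\subsection{Comments on the construction}

Closed subsets of~$K$ are perfectly normal, so they are $\Nstar$-images by
Przymusi\'nski's theorem. This means that one cannot argue as in~\cite{DH08}, where
a map from~$\Hstar$ is turned into an impossible map from~$\Nstar$. The obstruction
in Lemma~\ref{lem.nomap} lies in the order in which the half line does things.

Some ingredients have familiar sources. Playing a generic relation on~$\omega_2$
against names with countable supports is in the spirit of Bell's
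example~\cite{Bell}. Obtaining perfect normality by splitting at sufficiently
generic places goes back to Filippov~\cite{Fil}; see Kunen~\cite{Kun} for the
connection with entangled sets. The four incompatible requirements in
Lemma~\ref{lem.cross} follow the sign pattern of the inequality of Clauser, Horne,
Shimony and Holt~\cite{CHSH}. The masks are there for Lemma~\ref{lem.HL}: each of
$f^0_v$ and $f^1_v$ can be given any constant value on a new set~$R_{v,k}$ without
disturbing agreement, although their difference~$f_v$ cannot.

\subsection{Forcing axioms}

We have not derived the existence of a perfectly normal example from~$\OCA$, and
our construction will not do so. That axiom provides an uncountable strictly
increasing partial function between any two uncountable sets of reals~\cite{Tod},
and hence an uncountable discrete subspace of $\A_L\times\A_S$.

\begin{question}
Does $\OCA$, or the Proper Forcing Axiom, imply that every perfectly normal
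continuum is an $\Hstar$-image?
\end{question}

We also leave open the second part of~\cite[Question~7.2]{DH01}. By
Corollary~\ref{cor.sep} it is equivalent to the following.

\begin{question}
Is it consistent with $\MA+\neg\CH$ that every separable continuum is an
$\Hstar$-image?
\end{question}

\end{document}
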